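\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\CKh}{\mathit{CKh}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\rKh}{\widetilde{\mathit{Kh}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cyc}{\operatorname{cyc}}

\title[The quantum grading as a commutator]{The quantum grading as a commutator\\ and Lee's degeneration of Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a chain map $g$ of bidegree $(2,2)$ on the Khovanov complex of a knot, over any ring containing $\frac12$. We prove that its commutator with Sano's operator $e$ is homotopic to $xq+qx$, where $x$ is the basepoint action and $q$ is the quantum grading. This identity constrains the way Lee's spectral sequence can degenerate. It implies that the reduced rational Khovanov homology of every nontrivial knot occupies two consecutive even quantum gradings, which strengthens a recent theorem of Cheng in characteristic two. It also answers a question of Kotelskiy, Watson and Zibrowius for all knots whose reduced rational homology lies on two diagonals.
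\end{abstract}

\maketitle

\section{Introduction}

Lee~\cite{Lee} deformed the Khovanov complex~\cite{Kh} of a knot into a complex whose homology is always two-dimensional. The quantum grading survives the deformation as a filtration, and Rasmussen~\cite{Ras} extracted his invariant $s(K)$ from it. Bar-Natan and Morrison~\cite{BNM} explained Lee's theorem by splitting each strand into a red part and a green part. That splitting does not respect the filtration, and they asked how the filtration fits into the picture.

Here is a concrete form of the difficulty. Let $x$ be multiplication by a dot at a basepoint of $K$. Over $\Q$, Lee's deformation is encoded by a complex
\begin{equation}\label{eq:model}
 \rKh(K;\Q)\otimes\Q[x],\qquad D=xD_1+x^2D_2+x^3D_3+\cdots,
\end{equation}
where $\rKh$ is reduced Khovanov homology and $D_k$ has bidegree $(1,2k)$. Lee's theorem says that the $D_k$ together cancel all generators but one. It says nothing about which of them do the work. Kotelskiy, Watson and Zibrowius~\cite[Question 9.4]{KWZ} asked whether $D_1\neq0$ for every nontrivial knot. As far as we know, it has not even been ruled out that all the odd $D_k$ vanish for the crudest reason, namely that $\rKh(K;\Q)$ lies in a single quantum grading modulo four.

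In characteristic two these matters were recently settled by Cheng~\cite{Cheng}, in his proof of Shumakovitch's conjecture~\cite{Shu} that every nontrivial knot has $2$--torsion in its Khovanov homology. His argument has two halves. The first expresses the quantum grading modulo four through other operators on the complex. The second passes to knot Floer homology, using theorems of Nahm and of Wang. Both halves are carried out with $\Z/2$ coefficients.

The aim of this paper is to recover the whole quantum grading from operators on the complex when $2$ is invertible. One of the two operators we need is known. It is Sano's operator $e$ of bidegree $(-2,-4)$, see~\cite{Sano}, modelled on work of Gorsky, Hogancamp and Mellit~\cite{GHM}. The other is constructed here. Write $q$ for the operator that multiplies a homogeneous element by its quantum degree.

\begin{thm}\label{thm:main}
Let $\Bbbk$ be a commutative ring containing $\frac12$. The unreduced Khovanov complex over $\Bbbk$ of a knot diagram has a chain endomorphism $g$ of bidegree $(2,2)$ that commutes with $x$ up to homotopy and satisfies
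\[
 ge-eg\;\simeq\;xq+qx .
\]
\end{thm}

Thus $[g,e]v=2(j-1)\,xv$ for a homology class $v$ of quantum degree $j$. There is always a class $v\in\Kh^{0,s(K)+1}(K;\Q)$ with $xv\neq0$ (see~\cite{KhF}), and for it
\[
 [g,e]\,v=2s(K)\,xv .
\]
So Rasmussen's invariant is a matrix entry of a commutator. In particular, if $s=s(K)$ is nonzero then $\Kh^{2,s+3}(K;\Q)$ or $\Kh^{-2,s-3}(K;\Q)$ is nonzero.

A commutator has trace zero, while the maps $D_k$ raise the quantum grading. Playing these facts against each other gives our main application.

\begin{thm}\label{thm:detect}
For every nontrivial knot $K$ there is a bidegree $(i,j)$ such that
\[
 \rKh^{\,i,j}(K;\Q)\neq0\qquad\text{and}\qquad
 \rKh^{\,i+1,j+2}(K;\Q)\oplus\rKh^{\,i+2,j+2}(K;\Q)\neq0 .
\]
Hence a knot whose reduced rational Khovanov homology lies in a single quantum grading modulo $2k$, for some $k\geq2$, is the unknot.
\end{thm}

By the universal coefficient theorem the same statement follows over every field. The case of $\Z/2$ coefficients and $k=2$ is~\cite[Corollary 1.3]{Cheng}. Theorem~\ref{thm:detect} can therefore replace the second half of Cheng's argument. Our proof is combinatorial up to its last step, which is Kronheimer and Mrowka's theorem~\cite{KM} that only the unknot has $\dim\rKh(K;\Q)=1$.

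A \emph{diagonal} is a level set of $\delta=j/2-i$. For knots on one diagonal the question of~\cite{KWZ} is easy, since $D_k$ raises $\delta$ by $k-1$. We settle the next case.

\begin{thm}\label{thm:width}
If $K$ is nontrivial and $\rKh(K;\Q)$ lies on at most two diagonals, then $D_1\neq0$. Equivalently, the reduced Bar-Natan homology of $K$ over $\Q[H]$ has a direct summand $\Q[H]/(H)$.
\end{thm}

Several ideas below come from elsewhere. The plan of recovering a grading from reverse saddles and the interlacement of crossings is Cheng's. Our use of $e$ as a Lefschetz operator follows~\cite{GHM}. The operator that removes a dot from a circle is the building block of Shumakovitch's map $\nu$~\cite{Shu}. Finally, $g$ has the same bidegree as the second differential of Szab\'o's mod $2$ complex~\cite{Sz}, and like that map it is a sum over two-dimensional faces of the cube. We neither use nor claim a relation between them.

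\subsection{What is still missing?}
We do not answer the question of~\cite{KWZ} for all knots, and our commutator formula is proved for knots only. Section~\ref{sec:Lee} shows that the full question is equivalent to the following one.

\begin{prob}
Suppose that $D_1=0$. Must the map that $g$ induces on $\rKh(K;\Q)$ vanish?
\end{prob}

\subsection{Outline}
Section~\ref{sec:cube} fixes notation for the cube of smoothings, and Section~\ref{sec:e} recalls $e$. In Section~\ref{sec:g} we define $g$ and prove the one local identity on which everything rests. Section~\ref{sec:comm} computes the commutator and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:detect} and~\ref{thm:width} are proved in Section~\ref{sec:Lee}.

\section{A short review of the Khovanov cube}\label{sec:cube}

We use the usual construction~\cite{Kh,BN,KhF}, but keep the signs apart from the saddles. Fix an oriented knot diagram with $n\geq1$ crossings, of which $n_+$ are positive and $n_-$ negative. Let $A=\Bbbk[t,x]/(x^2-t)$, with multiplication $m$ and comultiplication $\Delta(a)=xa\otimes1+a\otimes x$. To a smoothing $\sigma\in\{0,1\}^n$ assign the tensor product $V_\sigma$, over $\Bbbk[t]$, of one copy of $A$ for each circle. Put $\V=\bigoplus_\sigma V_\sigma$. The oriented smoothing is the $0$--smoothing at a positive crossing and the $1$--smoothing at a negative one.

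A point $p$ on an edge of the diagram gives the operator $x_p$ on $\V$, which multiplies the circle through $p$ by $x$. A crossing $i$ gives the \emph{saddle} $s_i$. It switches the smoothing at $i$, whichever of the two is present, and applies $m$ or $\Delta$. All the $s_i$ and $x_p$ commute with each other.

By a \emph{half-edge} of $i$ we mean a point very near $i$ on one of the four edge ends there. Neck cutting gives
\begin{equation}\label{eq:neck}
 s_i^2=z_i:=x_h+x_{h'}\quad\text{for opposite half-edges $h,h'$ of $i$.}
\end{equation}
Since a saddle is connected, $(x_h-x_{h'})s_i=0$ for any two half-edges of $i$.

Let $\Lambda$ be the exterior algebra on one generator for each crossing. Write $\theta_i$ for multiplication by the $i$th generator and $\iota_i$ for contraction with it. The complex $\CKh_t$ is the submodule of $\Lambda\otimes\V$ in which $V_\sigma$ is paired with the product of the generators at the $1$--smoothed crossings of $\sigma$. Its differential is
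\[
 d=\sum_i\theta_is_i .
\]
The operator $\sigma_i=\theta_i\iota_i$ reads off the smoothing at $i$, and $\iota_i\theta_i=1-\sigma_i$. Setting $t=1$ gives Lee's complex and setting $t=0$ gives the Khovanov complex $\CKh$.

The $\theta_i$ and $\iota_i$ are odd, and operators on $\V$ are even. We use the graded commutator and the graded symmetric product,
\[
 [a,b]=ab-(-1)^{|a||b|}ba,\qquad a\bullet b=\tfrac12\bigl(ab+(-1)^{|a||b|}ba\bigr),
\]
and write $a\simeq b$ if $a-b=[d,c]$ for some operator $c$ on the complex. By the Leibniz rule,
\begin{equation}\label{eq:parts}
 \eta\bullet[d,b]\;\simeq\;[d,\eta]\bullet b\qquad\text{for odd $\eta$.}
\end{equation}

Colour the regions of the diagram like a checkerboard, and give each edge the \emph{direction} that has black on its left. At each crossing one pair of opposite half-edges is directed inwards and the other pair outwards. Hence every circle of every smoothing is coherently directed. Put $\epsilon_p=1$ if the direction at $p$ agrees with the orientation of the knot and $\epsilon_p=-1$ otherwise, and let $X_p=\epsilon_px_p$. Fix a basepoint on an edge, away from its midpoint. Choose the colouring so that $\epsilon=1$ there, and write $x$ for the dot operator at the basepoint.

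\section{A short review of Sano's operator}\label{sec:e}

Travel along the knot from the basepoint. Name the half-edges of a crossing $i$ as $h^i_1,h^i_2,h^i_3,h^i_4$ in the order in which they are met. The oriented smoothing joins $h^i_1$ to $h^i_4$ and $h^i_2$ to $h^i_3$. The unoriented one joins $h^i_1$ to $h^i_3$ and $h^i_2$ to $h^i_4$. If $\epsilon_i$ is the sign at $h^i_2$, then the four signs are $-\epsilon_i,\epsilon_i,\epsilon_i,-\epsilon_i$. Put
\[
 \eta_i=\epsilon_i\iota_is_i,\qquad \zeta_i=[d,\eta_i]=\epsilon_iz_i .
\]
The $\eta_i$ are the familiar homotopies for sliding a dot past a crossing~\cite{HN,BS}.

Let $\chi_i$ be the function on edges that equals $1$ between the two visits to $i$ and $0$ elsewhere. By~\eqref{eq:neck}, $X_p$ gains $\zeta_i$ at the first visit and loses it at the second. Therefore
\begin{equation}\label{eq:dots}
 X_p=x+\sum_i\chi_i(p)\,\zeta_i .
\end{equation}
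In particular $X_p\simeq x$ for every $p$.

For $l\neq i$ let $a_{il}=\chi_i(h^l_2)-\chi_i(h^l_3)$, and let $a_{ii}=0$. So $a_{il}$ is $1$ if the crossings are met in the order $i,l,i,l$, is $-1$ for the order $l,i,l,i$, and is $0$ otherwise. Define
\[
 e=\tfrac12\sum_{i,l}a_{il}\,\eta_i\eta_l .
\]
Up to normalisation this is Sano's operator. It has bidegree $(-2,-4)$ and commutes with all dots. By~\eqref{eq:dots},
\begin{equation}\label{eq:r}
 \sum_ia_{il}\zeta_i=\epsilon_lr_l,\qquad\text{where } r_l=x_{h^l_2}-x_{h^l_3}.
\end{equation}
Since $r_ls_l=0$, we get $[d,e]=\sum_l\epsilon_lr_l\eta_l=0$. Thus $e$ is a chain map of $\CKh_t$.

\section{The operator $g$}\label{sec:g}

In this section and the next, $t=0$. Define two operators on $A$ by
\[
 \partial(1)=0,\quad\partial(x)=1,\qquad P(1)=1,\quad P(x)=-x .
\]
As operators, $[\partial,x]=P$, $xP=x$ and $Px=-x$. Also $m(P\otimes1)\Delta=0$.

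From now on a \emph{circle} is a closed curve in the diagram that occurs in at least one smoothing. For a circle $C$, let $\partial_C$ and $P_C$ act on $V_\sigma$ by $\partial$ and $P$ in the factor of $C$ if $C$ occurs in $\sigma$, and by zero otherwise. With $\Pi=\sum_CP_C$ we have
\begin{equation}\label{eq:q}
 q=\Pi+\sum_i\sigma_i+n_+-2n_-,\qquad [\Pi,s_i]=-s_i .
\end{equation}

A \emph{site} is a crossing, or a point on an edge other than its midpoint. For a point $p$ put $s_p=x_p$. A crossing has four \emph{corners}, and a circle passes through at most two of them. The \emph{feet} on $C$ of a crossing are the corners of it that $C$ passes through. A point that lies on $C$ is its own foot. If a site $a$ has no foot on $C$, then $s_a$ commutes with $\partial_C$ and $P_C$.

On each circle $C$ choose the midpoint $b_C$ of one of its edges. The choices for different circles are independent. Starting from $b_C$ and following the direction orders the rest of $C$ linearly. Put $\sgn(p,p')=1$ if $p$ comes before $p'$, and $\sgn(p,p')=-1$ if it comes after. For distinct sites $a,b$, let $\omega_C(a,b)$ be the average of $\sgn(p,p')$ over the feet $p$ of $a$ and $p'$ of $b$ on $C$. It is zero if $a$ or $b$ has no foot there.

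We need one correction term. Call two crossings $i,j$ \emph{parallel} in a smoothing if they join the same two distinct circles. Then these circles consist of four arcs running between $i$ and $j$, and switching both crossings again produces two circles. Pick an arc directed from $i$ to $j$. Let $C_1$ be the circle containing it before the switch and $C_3$ the one containing it afterwards. Call the other old circle $C_2$ and the other new circle $C_4$. Writing $x_1,\dots,x_4$ for their dots, define
\[
 T_{ij}(x_1)=x_4-x_3,\quad T_{ij}(x_2)=x_3-x_4,\quad T_{ij}(1)=T_{ij}(x_1x_2)=0,
\]
tensored with the identity on the remaining circles. On smoothings in which $i,j$ are not parallel, $T_{ij}=0$. We also put $T_{ab}=0$ if $a$ or $b$ is a point.

The other arc directed from $i$ to $j$ lies on $C_2$ and $C_4$, so it gives the same map. One of the arcs directed from $j$ to $i$ lies on $C_1$ and $C_4$, so $T_{ji}=-T_{ij}$. The image of $T_{ij}$ is killed by a merge, and $T_{ij}$ kills the image of a split. Hence
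\begin{equation}\label{eq:Ts}
 s_iT_{ij}=T_{ij}s_i=0 .
\end{equation}

\begin{defn}
For distinct sites $a,b$ let
\[
 B_{ab}=\sum_C\omega_C(a,b)\,\bigl[[\partial_C,s_a],s_b\bigr]+T_{ab},
\]
so that $B_{ba}=-B_{ab}$. Summing over crossings, put $g=\frac12\sum_{i\neq j}\theta_i\theta_jB_{ij}$.
\end{defn}

The operator $B_{ij}$ switches the smoothings at $i$ and $j$ and commutes with $\Pi$. So $g$ acts on $\CKh$ with bidegree $(2,2)$.

\begin{prop}\label{prop:cyclic}
For any three distinct sites,
\[
 [s_a,B_{bc}]+[s_b,B_{ca}]+[s_c,B_{ab}]=0 .
\]
\end{prop}

\begin{proof}
The triple commutator of $\partial_C$ with $s_a,s_b,s_c$ is symmetric in $a,b,c$. It vanishes unless $C$ meets all three sites. For such a circle,
\[
 \cyc_C:=\omega_C(a,b)+\omega_C(b,c)+\omega_C(c,a)
\]
is the average, over all choices of feet, of the sign $\pm1$ that records whether $a,b,c$ occur in that cyclic order. It does not depend on $b_C$. The claim is
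\begin{equation}\label{eq:local}
 \sum_C\cyc_C\,\bigl[[[\partial_C,s_a],s_b],s_c\bigr]=[s_a,T_{bc}]+[s_b,T_{ca}]+[s_c,T_{ab}] .
\end{equation}
Both sides are antisymmetric in $a,b,c$. We begin with three reductions.

\emph{Duality.} Give $A$ the symmetric pairing with $\langle1,x\rangle=1$ and $\langle1,1\rangle=\langle x,x\rangle=0$, and give $\V$ the induced pairing. The operators $s_a$, $\partial_C$ and $T_{ab}$ are self-adjoint, so both sides of~\eqref{eq:local} are skew-adjoint. For each pair of smoothings it therefore suffices to check the component in one of the two directions.

\emph{Locality.} Fix the smoothings at all crossings other than $a,b,c$, and ignore the closed curves that meet no site. This leaves a directed plane graph whose vertices are the three sites. If it is disconnected, both sides vanish.

\emph{Curls.} Suppose that $c$ is a crossing with a loop on which there is no other site. Replace $c$ and its loop by a point $p$. If $\V'$ is the module of the new picture, the module of the old one is $\V'\otimes(A\oplus\Bbbk)$. Here $A$ corresponds to the smoothing in which the loop is a separate circle. The formulas for $m$ and $\Delta$ show that $s_c=1\otimes\phi+x_p\otimes\psi$ for two fixed operators $\phi,\psi$. Each circle $C$ through $a,b,p$ corresponds to two old circles with the same value of $\cyc$, and their operators $\partial$ add up to $\partial_C\otimes1$. Moreover $T_{ab}$ becomes $T_{ab}\otimes1$, and $T_{bc}=T_{ca}=0$. So~\eqref{eq:local} for the old picture is~\eqref{eq:local} for the new one tensored with $\psi$.

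Four connected pictures have no such curl, one for each number of crossings.

\smallskip
(0) \emph{A circle with three points.} The right side is zero. The left side is a multiple of $[[P,x],x]=[-2x,x]=0$.

\smallskip
(1) \emph{A figure eight with a point on each lobe.} The right side is zero. On the only circle through all three sites, the two points separate the two feet of the crossing, so $\cyc=0$.

\smallskip
(2) \emph{Two crossings $i,j$ joined by four arcs, with a point $p$ on one arc.} We may take $(a,b,c)=(i,j,p)$, with the arc through $p$ directed from $i$ to $j$. Use this arc to name $C_1,\dots,C_4$. The other two smoothings are single circles $U$ and $U'$, each visiting the sites in the cyclic order $i,p,j,i,j$. Thus $\cyc=-1$ for $C_1$ and $C_3$, and $\cyc=-\frac12$ for $U$ and $U'$. With $Q=P_{C_1}+P_{C_3}+\frac12P_U+\frac12P_{U'}$, we must show that
\[
 -Qs_is_j+s_iQs_j+s_jQs_i-s_is_jQ=[x_p,T_{ij}] .
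\]
From $U$ to $U'$ the right side is zero, and the left side is
\[
 -Px+2m(P\otimes1)\Delta-xP=0 .
\]
From $C_1\cup C_2$ to $C_3\cup C_4$ the two sides are
\[
 -P_{C_3}\Delta m+\Delta Pm-\Delta mP_{C_1}\qquad\text{and}\qquad x_3T_{ij}-T_{ij}x_1 .
\]
Each of them sends $1,\ x_1,\ x_2,\ x_1x_2$ to $x_3-x_4,\ x_3x_4,\ -x_3x_4,\ 0$ respectively.

\smallskip
(3) \emph{The shadow of the standard trefoil diagram.} Let $I$ and $O$ be its inner and outer triangles. Number the crossings so that $I$ visits them in the order $1,2,3$, and take $(a,b,c)=(1,2,3)$. Then $\cyc_I=1$ and $\cyc_O=-1$. The reflection that exchanges $I$ and $O$ fixes the crossings. It carries every other circle through all three crossings to itself, with its direction reversed. Such circles have $\cyc=0$, so only $\partial_I-\partial_O$ contributes on the left. Also, $T_{ij}$ is nonzero only between $I\cup O$ and the smoothing obtained from it by switching $i$ and $j$.

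First take the component from $I\cup O$ to the smoothing made of the three bigons. Let $y_k$ be the dot on the bigon opposite crossing $k$, and let $E=y_1y_2+y_2y_3+y_3y_1$. The left side is $-s_1s_2s_3(\partial_I-\partial_O)$. It kills $1$ and $x_Ix_O$, and sends $x_I$ to $-E$ and $x_O$ to $E$. The right side is the sum of $s_kT_{ij}$ over the cyclic permutations $(i,j,k)$ of $(1,2,3)$. It kills $1$ and $x_Ix_O$, and it sends $x_I$ to
\[
 \sum\bigl(y_iy_j-y_k(y_i+y_j)\bigr)=-E
\]
and $x_O$ to $E$.

Up to duality, the only other components start at the smoothing obtained from $I\cup O$ by switching one crossing $k$. There the right side is $-T_{ij}s_k$, which vanishes because $T_{ij}$ kills the image of a split. The left side is $s_is_j(\partial_I-\partial_O)s_k$, which vanishes because $m(\partial\otimes1-1\otimes\partial)\Delta=0$.
\end{proof}

Applied to three crossings, the proposition says that $[d,g]=0$. Applied to a point $p$ and two crossings, it says that
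\begin{equation}\label{eq:dotB}
 [x_p,B_{ij}]=[s_i,B_{pj}]-[s_j,B_{pi}] .
\end{equation}
Hence $[x_p,g]=[d,\sum_j\theta_jB_{pj}]$. So $g$ is a chain map that commutes with $x$ up to homotopy.

\section{Computing the commutator}\label{sec:comm}

For a crossing $j$ and a corner $p$ of a different crossing, put
\[
 k_{pj}=\sum_{C\ni p}\omega_C(p,j)\,[P_C,s_j],
\]
where $\omega_C(p,j)$ is the average of $\sgn(p,p')$ over the feet $p'$ of $j$. If $h$ is a half-edge of a crossing other than $j$, then $B_{hj}$ is the sum of $k_{pj}$ over the two corners next to $h$.

\begin{lem}\label{lem:one}
Let $\gamma_l=\sum_{j\neq l}\iota_l\theta_jB_{lj}$. Then
\[
 [\iota_ls_l,g]+[d,\gamma_l]=\sum_{j\neq l}\theta_j\sum_{p\text{ a corner of }l}k_{pj}.
\]
\end{lem}

\begin{proof}
For distinct $i,j\neq l$, the coefficient of $\iota_l\theta_i\theta_j$ on the left is
\[
 [s_l,B_{ij}]+[s_i,B_{jl}]+[s_j,B_{li}],
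\]
which vanishes by Proposition~\ref{prop:cyclic}. The remaining terms of the two commutators are
\[
 \sum_{j\neq l}\theta_j\bigl((1-\sigma_l)s_lB_{lj}+\sigma_lB_{lj}s_l\bigr)
 \quad\text{and}\quad
 \sum_{j\neq l}\theta_j\bigl(\sigma_ls_lB_{lj}+(1-\sigma_l)B_{lj}s_l\bigr).
\]
By~\eqref{eq:neck} and~\eqref{eq:Ts},
\[
 s_lB_{lj}+B_{lj}s_l=\sum_C\omega_C(l,j)\bigl[[\partial_C,z_l],s_j\bigr].
\]
Finally, $[\partial_C,z_l]$ is $P_C$ times the number of feet of $l$ on $C$.
\end{proof}

Let $J_i(p)$ be the jump of $\chi_i$ as one passes through the corner $p$ along the direction. At every corner of a crossing $l\neq i$ we have $J_i(p)=\epsilon_la_{il}$. At $i$ itself, name the corners by their half-edges. Then
\begin{equation}\label{eq:jumps}
 J_i(p_{24})=\epsilon_i,\qquad J_i(p_{13})=-\epsilon_i,\qquad J_i(p_{14})=J_i(p_{23})=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
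It remains to show that $[e,g]\simeq-2\,x\bullet q$.

\smallskip
\emph{Step 1: a sum over corners.} Since $a_{il}$ is antisymmetric,
\[
 [e,g]=\sum_{i,l}a_{il}\,\eta_i\bullet[\eta_l,g].
\]
Lemma~\ref{lem:one}, together with~\eqref{eq:parts} and~\eqref{eq:r}, turns this into
\begin{equation}\label{eq:step1}
 [e,g]\simeq\sum_{i,j}\eta_i\bullet\Bigl(\theta_j\sum_{p\text{ not at }i,j}J_i(p)\,k_{pj}\Bigr)-\sum_ir_i\bullet\gamma_i .
\end{equation}
The terms with $j=i$ are included. We now show that the last sum supplies the missing corners at $i$.

Let $\tau_i$ be the operator that is $1$ where $i$ has the unoriented smoothing and $-1$ where it has the oriented one. The operator $r_i$ vanishes on the oriented smoothing, and $B_{ij}$ anticommutes with $\tau_i$. So $r_iB_{ij}+B_{ij}r_i=\tau_i[r_i,B_{ij}]$. Put $F_{ij}=B_{h^i_2j}-B_{h^i_3j}$, for all $j$. Then~\eqref{eq:dotB} gives
\[
 [r_i,B_{ij}]=[s_i,F_{ij}]-[s_j,F_{ii}]\qquad(j\neq i).
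\]
For $j\neq i$, equation~\eqref{eq:jumps} shows that
\[
 F_{ij}=k_{p_{24}j}-k_{p_{13}j}=\epsilon_i\sum_{p\text{ at }i}J_i(p)\,k_{pj}.
\]
This operator is supported on the unoriented smoothing at $i$, and hence $\tau_i[s_i,F_{ij}]=-(s_iF_{ij}+F_{ij}s_i)$. Therefore, with $N_i=\tau_iF_{ii}$,
\[
 -r_i\bullet\gamma_i=\sum_{j\neq i}\eta_i\bullet(\theta_j\epsilon_iF_{ij})+\tfrac12\sum_{j\neq i}\iota_i\theta_j[s_j,N_i].
\]
The last sum can be simplified using
\[
 [d,\iota_iN_i]=-\sum_{j\neq i}\iota_i\theta_j[s_j,N_i]+\sigma_is_iN_i+(1-\sigma_i)N_is_i .
\]
Setting $Y_{ij}=\sum_{p\text{ not at }j}J_i(p)\,k_{pj}$, we obtain
\begin{equation}\label{eq:step1b}
 [e,g]\simeq\sum_i\eta_i\bullet\Bigl(\sum_j\theta_jY_{ij}\Bigr)+\tfrac12\sum_i\bigl(\sigma_is_iN_i+(1-\sigma_i)N_is_i\bigr).
\end{equation}

\smallskip
\emph{Step 2: telescoping around each circle.} Let $p'$ be a corner on a circle $C$, and let $\chi_i^-$ and $\chi_i^+$ be the values of $\chi_i$ just before and just after it. Summing over the other corners of $C$ gives
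\[
 \sum_{p\neq p'}J_i(p)\sgn(p,p')=\chi_i^-+\chi_i^+-2\chi_i(b_C).
\]
Suppose $C$ meets $j$. The coefficient of $[P_C,s_j]$ in $Y_{ij}$ is the average of the right side over the feet $p'$ of $j$, with one correction. If $j$ has two feet, $p'$ before $p''$, we must add $\frac12(J_i(p'')-J_i(p'))$, because $Y_{ij}$ omits the corners at $j$.

Put $n_{ij}=\chi_i(h^j_1)+\chi_i(h^j_3)$, so that $n_{ii}=1$. For $j\neq i$ the correction vanishes, and the coefficient is $n_{ij}-2\chi_i(b_C)$. For $j=i$ it is $n_{ii}-2\chi_i(b_C)+\beta_i(C)$, where
\[
 \beta_i(C)=\begin{cases}
 1&\text{if the only foot of $i$ on $C$ is $p_{23}$,}\\
 -1&\text{if the only foot is $p_{14}$,}\\
 -\epsilon_i\sgn(p_{24},p_{13})&\text{if the feet are $p_{24}$ and $p_{13}$,}\\
 0&\text{otherwise.}
 \end{cases}
\]
Define
\[
 Q_i=\sum_C\beta_i(C)P_C,\qquad R_i=[Q_i,s_i],\qquad W_i=\sum_jn_{ij}\sigma_j+2\sum_C\chi_i(b_C)P_C .
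\]
Since $[\Pi,s_j]=-s_j$ and $[d,\sigma_j]=-\theta_js_j$, we have shown that
\[
 \sum_j\theta_jY_{ij}=[d,W_i]+\theta_iR_i .
\]
By~\eqref{eq:parts}, $\eta_i\bullet[d,W_i]\simeq\zeta_i\bullet W_i$. Put $w_j=X_{h^j_1}+X_{h^j_3}$. Then~\eqref{eq:dots} gives
\[
 \sum_i\zeta_i\bullet W_i=\sum_j\sigma_j(w_j-2x)+2\sum_CP_C\bullet(X_{b_C}-x).
\]
Here $P_C\bullet X_{b_C}=0$, because $P$ anticommutes with the dot on its own circle. So~\eqref{eq:step1b} becomes
\begin{equation}\label{eq:step2}
 [e,g]\simeq-2\,x\bullet\Bigl(\Pi+\sum_j\sigma_j\Bigr)+\sum_iL_i,
\end{equation}
where
\[
 L_i=\sigma_iw_i+\eta_i\bullet(\theta_iR_i)+\tfrac12\bigl(\sigma_is_iN_i+(1-\sigma_i)N_is_i\bigr).
\]

\smallskip
\emph{Step 3: the contribution of one crossing.} Fix $i$ and drop it from the notation where possible. For every circle $C$ that meets $i$,
\[
 \omega_C(h_2,i)-\omega_C(h_3,i)=-\epsilon\,(1+\beta(C)).
\]
To see this, note that $\sgn(h_2,p)=-\epsilon$ for a corner $p$ next to $h_2$, and $\sgn(h_3,p)=\epsilon$ for a corner $p$ next to $h_3$. If $i$ has a single foot, the left side is therefore $-2\epsilon$ for $p_{23}$, is $0$ for $p_{14}$, and is $-\epsilon$ for $p_{13}$ or $p_{24}$. It is $-\epsilon$ if the feet are $p_{23}$ and $p_{14}$, and $-\epsilon+\sgn(p_{24},p_{13})$ if they are $p_{24}$ and $p_{13}$.

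It follows that $F_{ii}=\epsilon(s-R)$. Using $s\tau=-\tau s$ and $s^2=z$, we find
\[
 L=\sigma w+\tfrac{\epsilon}{2}\Bigl((1-\sigma)(sR-\tau Rs+\tau z)+\sigma(\tau sR-Rs-\tau z)\Bigr).
\]

Suppose first that $i$ has the unoriented smoothing, so $\tau=1$ and $w=0$. We claim that $sR-Rs=2sQs-Qz-zQ$ vanishes there. If two circles meet $i$, then $Q=0$ both before and after the saddle. If one circle meets $i$, then $sQs=m(P\otimes1-1\otimes P)\Delta=0$, and $Q=\pm P$ anticommutes with $z$. Hence
\[
 L=\tfrac12(1-2\sigma)\,\zeta\qquad\text{on the unoriented smoothing.}
\]

Now suppose that $i$ has the oriented smoothing, so $\tau=-1$. We have $sR+Rs=[Q,z]$. If one circle meets $i$, then $Q=0$ and $w=0$. Otherwise let $x_+$ and $x_-$ be the dots on the circles through $p_{23}$ and $p_{14}$. Then $[Q,z]=-2(x_+-x_-)$ and $w=\epsilon(x_+-x_-)$. In both cases $\frac\epsilon2(sR+Rs)=-w$. Hence
\[
 L=\sigma w-(1-2\sigma)\bigl(w+\tfrac12\zeta\bigr)\qquad\text{on the oriented smoothing.}
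\]

At a positive crossing the oriented smoothing has $\sigma=0$, and the two formulas combine to $L=-w-\frac12\zeta$. At a negative crossing they combine to $L=2w+\frac12\zeta$. As $w\simeq2x$ and $\zeta\simeq0$, we get
\[
 \sum_iL_i\simeq-2(n_+-2n_-)\,x .
\]
Substituting this into~\eqref{eq:step2} and comparing with~\eqref{eq:q} gives $[e,g]\simeq-2\,x\bullet q$.
\end{proof}

\section{Consequences for Lee's degeneration}\label{sec:Lee}

Take $\Bbbk=\Q$ and write $M=\rKh(K;\Q)$. The complex $\CKh_t$ is free over $\Q[x]$, where $x$ is the basepoint action and $t=x^2$. Its quotient by $x$ is the reduced complex, and its quotient by $x^2$ is $\CKh$. Cancelling the invertible entries of the differential gives a graded $\Q[x]$--linear homotopy equivalence to a complex of the form~\eqref{eq:model}. Setting $x=1$ yields the summand of Lee's complex in which the strand at the basepoint is red. By~\cite{Lee,BNM}, its homology is one-dimensional.

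Let $\tilde q$ be the reduced quantum grading on $M$. An element of $M$ with $\tilde q=j$ has $q=j+1$ in~\eqref{eq:model}. The chain map $e$ transfers to a chain map $e_0+xe_1+\cdots$ of~\eqref{eq:model}. The maps $e_0$ and $e_1$ have bidegrees $(-2,-4)$ and $(-2,-2)$. Comparing lowest powers of $x$ shows that $e_0$ commutes with the first nonzero $D_k$.

Now suppose that $D_1=0$. Then the differential vanishes modulo $x^2$, and $\Kh(K;\Q)=M\oplus xM$. The map induced by $g$ commutes with $x$, so it equals $g_0+xg_1$ for endomorphisms $g_0,g_1$ of $M$ of bidegrees $(2,2)$ and $(2,4)$. On $M$ we have $xq+qx=2x\tilde q$. So Theorem~\ref{thm:main} reads
\begin{equation}\label{eq:key}
 [g_0,e_0]=0,\qquad [g_1,e_0]+[g_0,e_1]=2\tilde q .
\end{equation}

Decompose $M$ into bigraded Jordan blocks for the nilpotent map $e_0$. The \emph{centre} of a block is the average of $\tilde q$ on it. This is also the midpoint between its highest and lowest quantum degrees.

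\begin{lem}\label{lem:blocks}
Suppose that $D_1=0$.
\begin{enumerate}
\item Let $f$ commute with $e_0$ and raise $\tilde q$ by $k$. If $f$ has a nonzero component from a block of centre $c$ to a block of centre $c'$, then $c'\geq c+k$.
\item A block on which $[g_0,e_1]$ vanishes has centre $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The component is a map of $\Q[e_0]$--modules. It is nonzero on the top vector of the first block, which generates that block. Its image contains the bottom vector of the second block, as every nonzero submodule does. So both the highest and the lowest degree increase by at least $k$.

(2) The projection $\pi$ onto the block commutes with $e_0$, so $\pi[g_1,e_0]=[\pi g_1,e_0]$ has trace zero. By~\eqref{eq:key}, the trace of $\tilde q$ on the block is zero.
\end{proof}

\begin{prop}\label{prop:unknot}
If $D_1=0$ and $g_0=0$, then $K$ is the unknot.
\end{prop}

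\begin{proof}
By Lemma~\ref{lem:blocks}(2), every block has centre $0$. The first nonzero $D_k$ would commute with $e_0$ and raise $\tilde q$ by $2k$, contradicting Lemma~\ref{lem:blocks}(1). Hence $D=0$, and Lee's theorem gives $\dim M=1$. By~\cite{KM}, $K$ is the unknot.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
By Proposition~\ref{prop:unknot}, for a nontrivial knot either $D_1$ or $g_0$ is a nonzero endomorphism of $M$. Their bidegrees are $(1,2)$ and $(2,2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Suppose that $D_1=0$. The map $e_0$ preserves $\delta$, the map $e_1$ raises it by one, and $g_0$ lowers it by one. By Proposition~\ref{prop:unknot}, $g_0\neq0$. So $M=M_0\oplus M_1$ with both summands nonzero, where $M_1$ lies on the diagonal just above that of $M_0$.

For degree reasons $D=x^2D_2$, with $D_2\colon M_0\to M_1$. By Lee's theorem the kernel and cokernel of this map have total dimension one. Passing to the mirror image of $K$ dualises the complex, so we may assume that $D_2$ is injective on $M_0$.

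Let $Z$ be a block of $M_1$ with the largest centre, and call that centre $c$. Lemma~\ref{lem:blocks}(1), applied to $D_2$, shows that every block of $M_0$ has centre at most $c-4$. Applied to $g_0$, it then shows that $g_0Z=0$. Also $e_1Z=0$, since there is no diagonal above $M_1$. So $c=0$ by Lemma~\ref{lem:blocks}(2).

All blocks of $M_1$ now have centre at most $0$, and all blocks of $M_0$ have centre at most $-4$. The trace of $\tilde q$ on $M$ is therefore negative. This is impossible, because~\eqref{eq:key} writes $2\tilde q$ as a sum of commutators.
\end{proof}

\end{document}
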